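\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DF}{\Delta_{F,p}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Sign-changing solutions of the critical Finsler equation]{Infinitely many sign-changing solutions for the critical Finsler $p$-Laplace equation}
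\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\geq3$ and $1<p\leq N-1$. We prove that, for every Minkowski norm, the Finsler $p$-Laplace equation with critical Sobolev exponent has sign-changing solutions in $\R^N$ of arbitrarily large finite energy. This is Ding's theorem without any symmetry of the operator. As a consequence, the levels at which a critical Finsler double phase functional loses compactness become dense at infinity. The proof combines a linking argument on configuration spaces with an energy quantization which is uniform in the number of bubbles.
\end{abstract}
\maketitle

\section{Introduction}

Let $F\colon\R^N\to[0,\infty)$ be a Minkowski norm and let $1<p<N$. The energy $\int F^p(\nabla u)\,dx$ gives rise to the Finsler $p$-Laplacian
\[
\DF u=\dv\big(F^{p-1}(\nabla u)\nabla F(\nabla u)\big).
\]
Farkas-Winkert \cite{FW} added a second phase $\mu(x)F^q(\nabla u)$ to this energy and solved a singular problem containing the critical exponent $p^*=Np/(N-p)$. They minimize on a set which is too small for concentration to matter. At higher levels a sequence can concentrate at a zero of $\mu$. The second phase then disappears, and the loss of compactness is described by the limit problem
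\begin{equation}\label{problem}
-\DF u=|u|^{p^*-2}u\quad\text{in }\R^N.
\end{equation}
Which solutions \eqref{problem} has is therefore a basic question for all critical Finsler problems.

For positive solutions the answer is known. Ciraolo-Figalli-Roncoroni \cite{CFR} proved that those of finite energy are the \emph{bubbles}, that is, the translates and dilates of
\[
U(x)=\big(1+K_0F^\circ(-x)^{\frac p{p-1}}\big)^{-\frac{N-p}p},
\]
where $F^\circ$ is the dual norm and $K_0=K_0(N,p)$. Le \cite{Le}, following the Euclidean work of Zhang \cite{Zh}, removed the energy assumption. Antonini-Ciraolo-Gatti \cite{ACG} decomposed Palais-Smale sequences into solutions of \eqref{problem}. Here we study the solutions which change sign, under the following hypotheses:
\begin{enumerate}
\item[(H)]
\begin{enumerate}
\item[(i)] $N\geq3$ and $1<p\leq N-1$;
\item[(ii)] $F$ is positively homogeneous of degree one, positive and smooth on $\R^N\setminus\{0\}$, and $\nabla^2(F^2)$ is positive definite there.
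\end{enumerate}
\end{enumerate}
No symmetry of $F$ is required, not even $F(-\xi)=F(\xi)$. The Finsler Laplacian, $p=2$, is covered in all dimensions $N\geq3$.

Let $X=\{u\in L^{p^*}(\R^N):\nabla u\in L^p\}$ and $u_\pm=\max\{\pm u,0\}$. A weak solution of \eqref{problem} of finite energy is a critical point in $X$ of
\[
J(u)=\frac1p\int F^p(\nabla u)-\frac1{p^*}\int|u|^{p^*}.
\]
We set $m=\int U^{p^*}$, so that every bubble has energy $m/N$. Our main result is the following.

\begin{theorem}\label{main}
Under hypotheses \textnormal{(H)}, problem \eqref{problem} has a sequence of sign-changing weak solutions $u_n\in X$ such that
\begin{enumerate}
\item[\textnormal{(i)}] $J(u_n)\to\infty$;
\item[\textnormal{(ii)}] $(u_n)_+\to U$ in $X$;
\item[\textnormal{(iii)}] $J(u_n)=k_nm/N+\delta_n$ with $k_n\in\N$ and $0<\delta_n\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume \textnormal{(H)}, $p<q<N$ and $q/p<1+1/N$. Let $\Omega$ be a bounded Lipschitz domain and let $0\leq\mu\in C^{0,1}(\overline\Omega)$ vanish at some point of $\Omega$. On the double phase space $W^{1,\mathcal H}_0(\Omega)$, where $\mathcal H(x,t)=t^p+\mu(x)t^q$, consider
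\[
I(u)=\int_\Omega\Big(\frac1pF^p(\nabla u)+\frac{\mu(x)}qF^q(\nabla u)-\frac1{p^*}|u|^{p^*}\Big)dx .
\]
For every $\eps>0$ there is $c_\eps$ such that each interval of length $\eps$ in $[c_\eps,\infty)$ contains a level at which $I$ fails the Palais-Smale condition.
\end{corollary}

\begin{remark}
The condition $p\leq N-1$ says that lines have zero $p$-capacity. It enters only through Proposition \ref{family}, and we do not treat the range $N-1<p<N$. Besides published results, the proof uses three theorems on positive solutions from the preprint \cite{Le}. They are stated in Proposition \ref{known}.
\end{remark}

For the Euclidean norm and $p=2$, sign-changing solutions of unbounded energy were found by Ding \cite{Di}. Del Pino-Musso-Pacard-Pistoia \cite{DMPP} constructed ``crowns'', made of one positive bubble and a ring of small negative ones, and these are the model for Theorem \ref{main}. For the Euclidean $p$-Laplacian, Clapp-Lopez Rios \cite{CL} obtained finitely many sign-changing solutions and Clapp-Vicente-Ben\'{\i}tez \cite{CV} infinitely many. All these constructions use groups of rotations, which a general norm does not have. We know of no earlier multiplicity theorem for \eqref{problem} with an arbitrary norm.

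We replace symmetry by topology. Consider $U$ together with $k=2^l$ very small negative bubbles on a line parallel to $e_N$. These configurations form a nontrivial cycle at the level $(k+1)m/N$. Cutting $U$ along a line costs little, and many bubbles on a line must interact, so the cycle bounds at a slightly higher level. This gives a min-max value just above $(k+1)m/N$. That alone is not enough, since the value could be a long sum of the energies of a few fixed solutions. We therefore penalize the positive part, and we prove that the penalty is inactive by a quantization estimate which does not depend on $k$.

Several ingredients come from elsewhere. That many interacting bubbles lower the energy is the idea of Bahri-Coron \cite{BC}. Collinear configurations form the lowest cell in the decomposition of configuration spaces used by Fuks \cite{Fu} and Blagojevi\'c-Ziegler \cite{BZ}, and the dual product of spheres appears in Gromov \cite{Gr}. Local barycenter constraints were used by Cerami-Passaseo-Solimini \cite{CPS}. The local blow-up analysis follows the pattern of Schoen and Li \cite{Li}, and the monotonicity trick is due to Struwe \cite{St}.

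Section \ref{s2} collects known facts and proves an estimate for almost optimal functions in the Sobolev inequality. In Section \ref{s3} we prove the quantization (Proposition \ref{quant}), then the linking (Propositions \ref{family} and \ref{link}), and finally Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}\label{s2}

We write $H=F^p/p$, $A=\nabla H$, $p'=p/(p-1)$, $\br x=1+|x|$ and
\[
\alpha=\frac{N-p}{p-1},\qquad\beta=\frac{N-p}p,\qquad\text{so that}\quad\alpha-\beta=\frac\alpha p,\quad(\alpha+1)p=N+\alpha .
\]
The eigenvalues of $\nabla^2H(\xi)$ are comparable to $|\xi|^{p-2}$. A function $G$ is called \emph{harmonic} if $\DF G=0$. The fundamental solution is a multiple of $\Gamma(x)=F^\circ(-x)^{-\alpha}$, and $U\asymp\br x^{-\alpha}$. The \emph{rescalings} of $u$ are the functions $\lambda^{-\beta}u((\cdot-y)/\lambda)$, with center $y$ and scale $\lambda$. The \emph{mass} of $u$ on a set is the integral of $|u|^{p^*}$ over it.

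If $u$ solves \eqref{problem}, then $-u$ solves it for the norm $F(-\cdot)$, whose bubble $\check U(x)=U(-x)$ also has mass $m$. We apply results on positive functions to $-u$ in this sense without further comment. We also pass to subsequences freely.

We shall need the more general equation
\begin{equation}\label{Pa}
-\DF u=a\,u_+^{p^*-1}-u_-^{p^*-1},\qquad0<a\leq1 .
\end{equation}
We use the Harnack and weak Harnack inequalities and the $C^{1,\gamma}$ estimates \cite{Se,To,Tr}. We use the weak comparison principle, and the strong one when one of the two gradients does not vanish. Solutions satisfy $A(\nabla u)\in W^{1,2}_{\rm loc}$, see \cite{ACF,GM}. Two further standard estimates are the following. If $w\geq0$, $-\DF w\leq w^{p^*-1}$ in $B_{2r}$, and the mass of $w$ there is small, then
\begin{equation}\label{epsreg}
\sup_{B_r}w\leq Cr^{-\beta}\|w\|_{L^{p^*}(B_{2r})}.
\end{equation}
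If $z>0$ solves \eqref{problem} in $B_{4r}$, then the weak Harnack inequality gives
\begin{equation}\label{fluxbound}
\int_{B_r}z^{p^*-1}\leq Cr^{N-p}\big(\inf\nolimits_{B_r}z\big)^{p-1}.
\end{equation}

For a ball $B$ with center $y$, the flux and the Pohozaev integral are
\[
\cF(u)=\int_{\partial B}A(\nabla u)\cdot\nu,\qquad
\cP(u)=\int_{\partial B}\Big(\big(\beta u+(x-y)\cdot\nabla u\big)A(\nabla u)-H(\nabla u)(x-y)\Big)\cdot\nu .
\]
They do not depend on the radius when $u$ is harmonic in an annulus. If $u$ solves \eqref{Pa} near $\overline B$, the Pohozaev identity \cite{DMS} gives $|\cP(u)|\leq C\int_{\partial B}|u|^{p^*}$. Hence, for such solutions $u_n$,
\begin{equation}\label{poh}
t_n\to0,\quad u_n/t_n\to G\text{ in }C^1\text{ near }\partial B\qquad\Longrightarrow\qquad\cP(G)=0 .
\end{equation}

\begin{proposition}[{\cite[Theorems 1.1, 1.2 and 1.4]{Le}}]\label{known}
Let \textnormal{(H)(ii)} hold and let $1<p<N$.
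\begin{enumerate}
\item[\textnormal{(i)}] Every positive solution $z\in W^{1,p}_{\rm loc}(\R^N)$ of \eqref{problem} is a bubble.
\item[\textnormal{(ii)}] Every positive solution $z$ in $\{F^\circ<3r\}$ satisfies
\[
\Big(\sup_{\{F^\circ<r\}}z\Big)\Big(\inf_{\{F^\circ<2r\}}z\Big)^{p-1}\leq Cr^{p-N}.
\]
\item[\textnormal{(iii)}] Let $G>0$ be harmonic in a punctured neighborhood of $y$, with a nonremovable singularity. Then $G=c\,\Gamma(\cdot-y)+h+\omega$ with $c>0$, $h\in\R$ and $|\omega|+|x-y||\nabla\omega|\to0$ as $x\to y$. Moreover, $\cF(G)=\cF(c\,\Gamma(\cdot-y))<0$ and $\cP(G)=\beta h\cF(G)$.
\end{enumerate}
\end{proposition}

In \cite{Le}, part (iii) assumes $G\leq C\Gamma(\cdot-y)$ and $\cF(G)\neq0$, which hold by Serrin \cite{Se2}. The pointwise bound on $\nabla\omega$ follows from Schauder estimates on dyadic annuli for the linear equation solved by $\omega$. We call $y$ a \emph{pole} of $G$, and a \emph{balanced} pole if $h=0$, that is, if $\cP(G)=0$.

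\begin{lemma}\label{rigid}
\textnormal{(i)} Let $G$ be harmonic outside a closed countable subset of $\R^N$, with a balanced pole at $y$ and principal part $c\,\Gamma(\cdot-y)$. If $G\geq0$, or if $G\leq c\,\Gamma(\cdot-y)$, then $G=c\,\Gamma(\cdot-y)$.

\textnormal{(ii)} If $G>0$ is harmonic outside a ball, then $|G-h|+|x||\nabla G|=O(|x|^{-\alpha})$ for some $h\geq0$, and $\cP(G)=\beta h\cF(G)$ on large spheres.
\end{lemma}

\begin{proof}
(i) Let $y=0$. If $G\geq0$, it is superharmonic across the exceptional set, which has zero capacity, and comparison gives $G\geq c\,\Gamma$. So in both cases $\omega=G-c\,\Gamma$ has one sign. If $\omega\not\equiv0$, the strong comparison principle gives $|\omega|\geq\kappa>0$ on a small sphere around $0$. Comparing $G$ with $(1\mp\eps)c\,\Gamma\pm\kappa$ inside this sphere and letting $\eps\to0$, we get $|\omega|\geq\kappa$ near $0$. This contradicts $h=0$.

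(ii) Since $p<N$, comparison with capacitary potentials shows that $h=\liminf_{|x|\to\infty}G$ is finite. The Harnack inequality for $G-h+\eps$ on spheres and the maximum principle give $G\to h$. Comparison with fundamental solutions and the gradient estimate give the rates. The formula for $\cP$ follows by letting the radius tend to infinity.
\end{proof}

The sharp Sobolev inequality \cite{CNV} states that
\[
\cD(w):=\int F^p(\nabla w)-m^{p/N}\|w\|_{p^*}^p\geq0\qquad\text{for }0\leq w\in X,
\]
with equality only for multiples of bubbles. To fix center and scale, let $u_+\neq0$ and let $q_j$ be the quantile function of $x_j$ for the probability measure proportional to $u_+^{p^*}dx$. The numbers $\int_{1/4}^{3/4}q_j$, $1\leq j\leq N$, and $\int_{1/2}^{3/4}q_1-\int_{1/4}^{1/2}q_1>0$ depend continuously on $u_+\in L^{p^*}$. We denote by $\hat u$ the unique rescaling of $u$ for which they are the same as for $U$. The map $u\mapsto\hat u$ is continuous, and concentration-compactness \cite{Lio} gives
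\begin{equation}\label{cc}
\int(u_n)_+^{p^*}\to m,\quad\cD((u_n)_+)\to0\qquad\Longrightarrow\qquad(\hat u_n)_+\to U\text{ in }X.
\end{equation}

The weight $\Lambda=\br x^{-p}U^p$ is integrable and satisfies $|\nabla U|^p+U^{p^*}\leq C\Lambda$. It is important that the next estimate is linear in $\cD(w)$.

\begin{lemma}\label{dip}
If $0\leq w\in X$ and $\|w-U\|_{p^*}$ is small enough, then
\[
\int_{\{w<U/4\}}\big(|\nabla w|^p+\Lambda\big)\leq C\,\cD(w).
\]
\end{lemma}

\begin{proof}
Let $\cD=\cD(w)$. For $0<s\leq3/4$ put $\phi=(sU-w)_+$, $V(s)=\int_{\{w<sU\}}\Lambda$ and $g(s)=\int\Lambda\phi/U$. Then $g'=V$ almost everywhere, $g\leq V$, and $V(3/4)$ is small. The Sobolev inequality for $\max\{w,sU\}$ gives
\begin{equation}\label{dip1}
\int_{\{w<sU\}}F^p(\nabla w)\leq\cD+\int_{\{w<sU\}}F^p(s\nabla U).
\end{equation}
Let $\mathcal B(\xi,\zeta)=H(\xi)-H(\zeta)-A(\zeta)\cdot(\xi-\zeta)$. By \eqref{dip1} and the equation for $U$,
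\[
\int_{\{w<sU\}}\mathcal B(\nabla w,s\nabla U)\leq\cD+\int U^{p^*-1}\phi\leq\cD+C\|\nabla\phi\|_pV^{1-1/p^*}.
\]
Since $\mathcal B(\xi,\zeta)\geq c(|\zeta|+|\xi-\zeta|)^{p-2}|\xi-\zeta|^2$, we have $|\xi-\zeta|^p\leq C\eps^{-1}\mathcal B(\xi,\zeta)+\eps^p|\zeta|^p$ for $0<\eps\leq1$. Suppose $g(s)>0$. Then $y=\|\nabla\phi\|_pV^{-1/p}$ satisfies
\[
y^p\leq C\eps^{-1}\big(\cD/V+yV^{1/N}\big)+C\eps^p .
\]
By the inequalities of H\"older and Hardy, $g/V\leq Cy$. We take $\eps=c\,g/V$ with $c$ so small that the last term can be absorbed. Then $(g/V)^p\leq C\cD/g$ or $(g/V)^p\leq CV^{1/N}$, and in both cases
\[
\frac g{g'}\leq C\Big(\frac\cD g\Big)^{1/p}+Cg^{1/(Np+1)}.
\]
If $g(1/2)>0$, we multiply by $g'/g$ and integrate over $[1/2,3/4]$ to obtain
\[
\frac14\leq C\Big(\frac\cD{g(1/2)}\Big)^{1/p}+Cg(3/4)^{1/(Np+1)}.
\]
The last term is small, so $g(1/2)\leq C\cD$ in any case. Now use $V(1/4)\leq4g(1/2)$ and \eqref{dip1} with $s=1/4$.
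\end{proof}

\begin{lemma}\label{profiles}
Let $u_n$ be bounded in $X$ and solve \eqref{Pa} up to an error tending to zero in $X^*$. Along a subsequence, there are finitely many nonzero solutions $u^i\in X$ of \eqref{Pa} with $\int(u_n)_\pm^{p^*}\to\sum_i\int(u^i)_\pm^{p^*}$.
\end{lemma}

\begin{proof}
This is the usual argument, compare \cite{ACG}. By Solimini \cite{So}, $u_n$ is a sum of asymptotically orthogonal rescalings of profiles $u^i$, up to a remainder which is small in $L^{p^*}$. Each profile is a weak limit of rescalings of $u_n$. Their gradients converge almost everywhere \cite{BM}, so $u^i$ solves \eqref{Pa}. Nonzero solutions have mass at least $m$, so there are finitely many of them. By orthogonality the masses of the positive and negative parts add up.
\end{proof}

\section{Proof of the main result}\label{s3}

\subsection*{Quantization}
We begin with the local structure of positive solutions whose minimum is small.

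\begin{lemma}\label{local}
Let $z_n>0$ solve \eqref{problem} on open sets exhausting a domain $O$, and suppose that the minimum $t_n$ of $z_n$ on some closed ball in $O$ tends to zero. Along a subsequence, $z_n/t_n\to G>0$ in $C^1_{\rm loc}(O\setminus Y)$, where $Y$ is locally finite in $O$ and $G$ is harmonic with a balanced pole at each point of $Y$.

Define $\eps_n$ by $\eps_n^\alpha=t_n^p$. For every $y\in Y$ there are $y_n\to y$ such that $\eps_n^\beta z_n(y_n+\eps_n\cdot)$ tends to a bubble in $C^1_{\rm loc}$, and $z_n\asymp t_n(\eps_n+|x-y_n|)^{-\alpha}$ near $y$.
\end{lemma}

\begin{proof}
We work on a compact set $K\subset O$, which we shrink slightly when needed. By the weak Harnack inequality, the minimum of $z_n$ on any fixed closed ball in $O$ is comparable to $t_n$. By \eqref{fluxbound} and Proposition \ref{known}(ii),
\[
\int_Kz_n^{p^*-1}\leq Ct_n^{p-1}=C\eps_n^\beta,\qquad\sup_Kz_n\leq C\eps_n^{-\beta}.
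\]
Thus the mass on $K$ is bounded. If $z_n(x_n)\geq c\,\eps_n^{-\beta}$, then $\eps_n^\beta z_n(x_n+\eps_n\cdot)$ converges to a bubble by Proposition \ref{known}(i), and this uses up mass $m$. After finitely many steps we obtain sets $Y_n$ of such centers, at mutual distances much larger than $\eps_n$, with the following property: if $d_n=\min\{1,\dist(\cdot,Y_n)\}$, then $\eps_n^\beta z_n\to0$ wherever $d_n/\eps_n\to\infty$.

It follows that the mass on $K\cap\{d_n\geq L\eps_n\}$ is small for large $L$ and $n$. By \eqref{epsreg}, $z_n\leq C(\eps_n+d_n)^{-\beta}$. So the Harnack inequality holds uniformly on the balls with center $x$ and radius $c(\eps_n+d_n(x))$. Comparison with functions $c_1\Gamma(\cdot-x)-c_2$ gives
\[
\inf_{B_r(x)}z_n\leq C(R/r)^\alpha\inf_{B_R(x)}z_n\qquad\text{for }r\leq R\leq R_0(K).
\]
We use this first with $R=R_0$, and then with $r=\eps_n$ and $x\in Y_n$. The result is
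\begin{equation}\label{twosided}
z_n\asymp t_n(\eps_n+d_n)^{-\alpha}\quad\text{on }K.
\end{equation}
Hence $z_n/t_n$ converges to a harmonic function whose poles are the limits of the centers. They are balanced by \eqref{poh}.

Suppose that several centers tend to the same point. Let $y_n$ be one of them and let $r_n$ be the diameter of this cluster. By \eqref{twosided} and \eqref{poh}, the solutions $r_n^\beta z_n(y_n+r_n\cdot)$, divided by $(\eps_n/r_n)^{\alpha/p}\to0$, converge to a positive function on $\R^N$ which is harmonic except for at least two balanced poles. This contradicts Lemma \ref{rigid}(i).
\end{proof}

\begin{lemma}\label{mass}
In Lemma \ref{local}, let $B\Subset O$ be a ball centered at $y\in Y$ whose closure contains no other point of $Y$. Then
\[
m-o(t_n^p)\leq\int_Bz_n^{p^*}\leq m+Ct_n^p .
\]
\end{lemma}

\begin{proof}
Let $y=0$ and call the integral $e_n$. By Lemma \ref{local}, $e_n\to m$. Changing the radius $r$ of $B$ changes $e_n$ by $O(t_n^{p^*})$, so we may take $r$ small.

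\emph{Lower bound.} Write $G=c\,\Gamma+\omega$. Let $\chi$ be a cutoff function with $\chi=1$ on $B_r$, support in $B_{2r}$ and $|\nabla\chi|\leq C/r$. Put $\tilde z_n=\chi z_n+(1-\chi)t_nc\,\Gamma$. Testing the equation with $z_n$ on $B_r$, we get $\int F^p(\nabla\tilde z_n)=e_n+t_n^p(Q_r+o(1))$, where
\[
Q_r=\int_{\partial B_r}G\,A(\nabla G)\cdot\nu+\int_{\{|x|>r\}}F^p\big(\nabla(c\,\Gamma+\chi\omega)\big).
\]
Both terms are of order $r^{-\alpha}$, and they cancel if $\omega=0$. By Proposition \ref{known}(iii), $\omega$ is a perturbation of relative size $o(r^\alpha)$, so $Q_r\to0$ as $r\to0$. The Sobolev inequality gives $m^{p/N}e_n^{1-p/N}\leq e_n+t_n^p(Q_r+o(1))$, and the lower bound follows.

\emph{Upper bound.} Let $R=r/\eps_n$ and
\[
v=\big(\eps_n^\beta z_n(y_n+\eps_n\cdot)\big)^{-1/\beta},\quad b=-A(-\nabla v),\quad W=(\partial_jb_i),\quad P=\dv b,\quad T=W-\frac PN\,\mathrm{Id}.
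\]
We have to show that $\int_{B_R}v^{-N}\leq m+CR^{-\alpha}$. With $H^*$ the convex conjugate of $H$, the equation becomes
\begin{equation}\label{veq}
vP=NE(b),\qquad\text{where }E(\xi)=H^*(-\xi)+\beta^{1-p}/N,\quad\nabla E(b)=\nabla v .
\end{equation}
For the bubble $U$ the field $b$ is a multiple of $x$, so that $v^{-N}=E(b)^{-N}\det W$. Therefore $\int_{\R^N}E^{-N}=m$.

At all scales between $\eps_n$ and $1$, the normalized limits of $z_n$ around $y_n$ are multiples of $\Gamma$, by \eqref{twosided}, \eqref{poh} and Lemma \ref{rigid}(i). For these limits, too, $b$ is a positive multiple of $x$. Hence, for $r$ small, $L$ large and then $n$ large,
\[
v\asymp\br x^{p'},\quad|b|\leq C\br x\quad\text{on }B_{2R},\qquad b\cdot x\geq c|x|^2,\quad|W|\leq C\quad\text{on }B_{2R}\setminus B_L .
\]
The last bound is a Schauder estimate. By \eqref{veq}, $P\asymp1$ on $B_{2R}$.

Every field $b\in W^{1,2}_{\rm loc}$ satisfies $\dv(Wb-Pb)=\tr W^2-P^2$. Differentiating \eqref{veq} gives $v\,b\cdot\nabla P=N\nabla v\cdot Tb$. Together they yield the Obata type identity of \cite{SZ,CFR},
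\[
\dv(v^{1-N}Tb)=v^{1-N}\tr T^2\geq c\,v^{1-N}|T|^2 .
\]
For the inequality, note that $\{b=0\}$ is a null set because $P>0$. Elsewhere $T$ becomes symmetric after conjugation by $\nabla^2H(-\nabla v)^{1/2}$, whose condition number is bounded. Testing with the square of a cutoff function, we get
\begin{equation}\label{obata}
\int_{B_R}v^{1-N}|T|^2\leq CR^{-2}\int_{B_{2R}\setminus B_R}v^{1-N}|b|^2\leq CR^{-\alpha}.
\end{equation}

Let $\mathcal E$ be the set where the maximal function of $|T|1_{B_L}$ exceeds $1$. By \eqref{obata}, $|\mathcal E|\leq CR^{-\alpha}$ and $\mathcal E\subset B_{2L}$. Since $|W|\leq C+|T|1_{B_L}$, Lipschitz truncation \cite{AF} gives a map $\tilde b$ on $\overline B_R$ with bounded Lipschitz constant which equals $b$ outside $\mathcal E$. As $\tilde b\cdot x\geq cR^2$ on $\partial B_R$, it has degree one over $B_{cR}$. Hence
\[
\int_{\{|\tilde b|<cR\}}E(\tilde b)^{-N}\det\nabla\tilde b=\int_{B_{cR}}E^{-N}\leq m .
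\]
Outside $\mathcal E$ the matrix $T$ is bounded and trace free, so the integrand equals
\[
v^{-N}\det(\mathrm{Id}+NT/P)\geq v^{-N}-Cv^{1-N}|T|^2 .
\]
The set $\mathcal E$ contributes $O(R^{-\alpha})$ to all these integrals. The set $\{|b|\geq cR\}$ contributes $O(R^{N-Np'})=O(R^{-\alpha})$ to $\int_{B_R}v^{-N}$. We conclude by \eqref{obata}.
\end{proof}

\begin{lemma}\label{uniform}
There are $r_0\in(0,1/100)$ and $C$ with the following property. Let $z>0$ solve \eqref{problem} in $B_1$, let $z(0)\geq1$, and let $t=\inf_{B_{1/2}}z$ be small. Then $z\leq Ct$ on $B_{10r_0}\setminus B_{r_0/2}$ and, uniformly as $t\to0$,
\[
-o(t^p)\leq\int_{B_{r_0}}z^{p^*}-m\leq Ct^p,\qquad\int_{B_{r_0}}z^{p^*-1}\geq\frac{t^{p-1}}C,\qquad\int_{B_{r_0}}|\nabla z|^{p-1}\leq Ct^{p-1}.
\]
\end{lemma}

\begin{proof}
For every sequence of such solutions with $t\to0$, the origin is a pole of the limit in Lemma \ref{local}. The other poles lie outside a ball $B_{11r_0}$ which does not depend on the sequence. Otherwise a diagonal sequence would concentrate mass at least $2m$ at the origin, against Lemma \ref{mass}. With this $r_0$, all assertions follow from Lemmas \ref{local} and \ref{mass} by contradiction.
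\end{proof}

There is no Kelvin transform, so a neighborhood of infinity needs its own argument.

\begin{lemma}\label{exterior}
Let $u_n\in X$ solve \eqref{Pa} in $\R^N$ with $a=a_n$. Suppose that $z_n=-u_n>0$ for $|x|>1$ and that $t_n=\min_{2\leq|x|\leq3}z_n\to0$. Given $\theta>0$, there is $R\geq8$ such that, along a subsequence, $z_n=O(t_n)$ on $\{R/4\leq|x|\leq4R\}$ and
\[
\int_{\{|x|>R\}}z_n^{p^*}\in\{0,m\}+[-\theta t_n^p,\theta].
\]
\end{lemma}

\begin{proof}
Call $R_n\to\infty$ a \emph{neck scale} if the minimum of $R_n^\beta z_n(R_n\cdot)$ on $\{1\leq|x|\leq2\}$ tends to zero. Dividing by this minimum, we get a limit $G$ on $\R^N\setminus\{0\}$ as in Lemma \ref{local}. If $G$ has a pole $y\neq0$, then $G=c\,\Gamma(\cdot-y)$ by Lemma \ref{rigid}(i). Otherwise the origin is an isolated singularity, and $\cP(G)=0$ because $u_n$ is an entire solution. Then $G=c\,\Gamma$ or $G$ is constant. Fix $0<\kappa<\min\{\beta,\alpha-\beta\}$. We determine the mass outside $B_{R_n}$ in the three cases.

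\emph{Case 1: $G=c\,\Gamma$.} We claim that $|x\cdot\nabla z_n/z_n+\alpha|<\kappa$ for all $|x|\geq R_n$ and large $n$. If not, let $R_n'$ be the first radius where this fails. Then $R_n'/R_n\to\infty$. Up to $R_n'$ the function $|x|^\beta z_n$ decreases along rays, so $R_n'$ is a neck scale. Its limit is unbounded at the origin and hence is a multiple of $\Gamma$. This contradicts the choice of $R_n'$. By the claim, the mass outside $B_{R_n}$ tends to zero.

\emph{Case 2: $G=c\,\Gamma(\cdot-y)$ with $y\neq0$.} The pole carries mass $m+o(1)$. If $L_n\to\infty$ slowly, then $L_nR_n$ falls under Case 1. So there is no other mass outside $B_{R_n}$ in the limit.

\emph{Case 3: $G$ is constant.} Let $R_n'>R_n$ be the first radius where one of the inequalities $|x||\nabla z_n|<\kappa z_n$ and $|x|^\beta z_n<\kappa$ fails. It is finite because $z_n\in L^{p^*}$, and $R_n'/R_n\to\infty$. Moreover,
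\begin{equation}\label{inner}
|x|^\beta z_n\leq\kappa(|x|/R_n')^{\beta-\kappa}\quad\text{for }R_n\leq|x|\leq R_n'.
\end{equation}
If $R_n'$ is a neck scale, its limit is neither constant nor a multiple of $\Gamma$, so Case 2 applies to it. If it is not, then $(R_n')^\beta z_n(R_n'\cdot)$ is locally bounded in $\R^N\setminus\{0\}$ by Proposition \ref{known}(ii). It converges to a positive solution $z$ with $z+|x||\nabla z|\leq C|x|^{-\kappa}$ near $0$. As $\kappa<\beta$, the singularity is removable and $z$ is a bubble. A slightly larger scale then falls under Case 1. In view of \eqref{inner}, the mass outside $B_{R_n}$ tends to $m$ either way.

Now let $G$ be the limit of $z_n/t_n$ on $\{|x|>1\}$, and let $e(R)\in[0,\infty]$ be the limit of the mass $e_n(R)$ outside $B_R$. Every sufficiently slow sequence $R_n\to\infty$ is a neck scale. The three cases show first that $e(\infty)=\lim_{R\to\infty}e(R)\leq m$, so $G$ has no poles near infinity. They then show that $e(R)=e(\infty)\in\{0,m\}$ for large $R$.

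It remains to prove the lower bound when $e(\infty)=m$. By Lemma \ref{rigid}(ii) and \eqref{poh}, $G=h+O(|x|^{-\alpha})$ with $h\cF(G)=0$. Hence $\int_{\partial B_R}G\,A(\nabla G)\cdot\nu=O(R^{-\alpha})$. Take a cutoff function $\chi$ equal to $1$ on $B_{R/2}$ and supported in $B_R$. The Sobolev inequality for $(1-\chi)z_n+\chi t_nh$ gives
\[
m^{p/N}e_n(R)^{1-p/N}\leq e_n(R)+t_n^p\big(O(R^{-\alpha})+o(1)\big).
\]
It suffices to choose $R$ large.
\end{proof}

The next result contains no assumption on the size of $u_-$.

\begin{proposition}\label{quant}
For all $a_0,\theta>0$ there is $\eta_0>0$ such that the following holds. If $u\in X$ solves \eqref{Pa} in $\R^N$ with $a_0\leq a\leq1$, and $a^{N/p}\int u_+^{p^*}=m+\eta$ with $0<\eta\leq\eta_0$, then
\[
\int u_-^{p^*}\in m\Z+[-\theta\eta,\theta].
\]
\end{proposition}

\begin{proof}
Consider a sequence of counterexamples with $\eta\to0$. We omit the index. The function $w=a^{1/(p^*-p)}u_+$ satisfies $-\DF w\leq w^{p^*-1}$ and $\int F^p(\nabla w)=\int w^{p^*}=m+\eta$. So $\cD(w)\leq C\eta$, and by \eqref{cc} we may assume that $w\to U$ in $X$. Let $z=-u$ and $D=\{z>0\}$. Since $w\leq u_+\leq Cw$, Lemma \ref{dip} gives
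\begin{equation}\label{dipu}
\int_D\Lambda\leq\int_{\{u_+<U/4\}}\big(|\nabla u_+|^p+\Lambda\big)\leq C\eta .
\end{equation}

\emph{Step 1: $u\leq CU$.} By \eqref{epsreg} and the strong convergence, $w$ is uniformly bounded. For large $R$, test with $\chi^pw$, where $\chi=0$ on $B_R$ and $\chi=1$ outside $B_{2R}$. Since the mass outside $B_R$ is small, we get
\[
\int_{\{|x|>2R\}}w^{p^*}\leq C\int_{\{R<|x|<2R\}}w^{p^*}.
\]
Hole filling and \eqref{epsreg} give $w\leq C\br x^{-\gamma}$ for some $\gamma>\beta$. Compare $w$ with the decaying solution of $-\DF\phi=C(1+F^\circ(-x))^{-\gamma(p^*-1)}$, which depends only on $F^\circ(-x)$. This replaces $\gamma$ by $\min\{\alpha,(\gamma(p^*-1)-p)/(p-1)\}$. The logarithmic case $\gamma(p^*-1)=N$ is avoided by lowering $\gamma$ slightly. The affine map in this formula fixes $\beta$ and has slope larger than one, so we reach $\alpha$ in finitely many steps.

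\emph{Step 2: the local minima of $z$.} Each component of $\{u>0\}$ carries mass at least $m$ of $w$. So this set is connected, and it meets $B_1$. Let $\ell=\sup\{|x|:u(x)>0\}\leq\infty$; then $\ell\to\infty$. For $x\in D$ put
\[
d(x)=\dist(x,\partial D)\leq\br x,\qquad t(x)=\inf_{B_{d(x)/2}(x)}z,\qquad\tau(x)=d(x)^{N-p}t(x)^p .
\]
We claim that, for every $L\geq2$,
\begin{equation}\label{tU}
t(x)\leq C_LU(x)\quad\text{if }x\in D,\ |x|\leq L\ell .
\end{equation}
If $d(x)\leq\br x/100$ or $|x|\leq2L$, let $O=B_{10d(x)}(x)$. Otherwise let $O=\{y:|x|/(8L)<|y|<8|x|\}$. By Step 1, $u\leq\lambda:=C_LU(x)$ on $O$. Thus $\lambda+z$ is a nonnegative supersolution on $O$, with right-hand side at least $-\lambda^{p^*-1}$. It is at most $\lambda$ at some point of $\partial B_{d(x)}(x)$ in the first case, and at some point of $\{|y|=|x|/(2L)\}$ in the second. Since $\br x^p\lambda^{p^*-p}\leq C_L$, the weak Harnack inequality gives \eqref{tU}. In particular, by \eqref{dipu},
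\begin{equation}\label{tausmall}
\tau(x)\leq C_L\Big(\int_DU^{p^*}\Big)^{p/p^*}\to0\quad\text{uniformly for }x\in D,\ |x|\leq L\ell .
\end{equation}

\emph{Step 3: the exterior.} If $D\subset B_\ell$, put $\ell'=\infty$ and $\chi=1$. Otherwise $\ell<\infty$, and $z>0$ for $|x|>\ell$ by the strong maximum principle. Then we apply Lemma \ref{exterior} to $\ell^\beta u(\ell\,\cdot)$. By \eqref{tU} and \eqref{dipu}, the number $t_n$ of that lemma satisfies $t_n^p\leq C\ell^{-\alpha}\leq C\int_D\Lambda\leq C\eta$. So there is a fixed $R$ such that, with $\ell'=R\ell$,
\begin{equation}\label{ext}
\int_{\{|x|>\ell'\}}z^{p^*}\in\{0,m\}+[-\theta\eta/2,\theta/2],\qquad d^\beta z\to0\ \text{ on }\{\ell'/4\leq|x|\leq4\ell'\}.
\end{equation}
Let $\chi$ be a cutoff function equal to $1$ on $B_{\ell'}$, supported in $B_{2\ell'}$, with $|\nabla\chi|\leq C/\ell'$. From now on constants may depend on $R$.

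\emph{Step 4: the peaks.} Call $x\in D\cap B_{3\ell'}$ a \emph{peak} if $d(x)^\beta z(x)\geq1$. All peaks lie in $B_{\ell'/4}$. By \eqref{tausmall}, Lemma \ref{uniform} applies to $d(x)^\beta z(x+d(x)\,\cdot)$ at each of them, with $t^p=\tau(x)$. Choose a maximal family of peaks $x_1,\dots,x_j$ for which the balls $B^i=B_{r_0d(x_i)}(x_i)$ are disjoint. The family is finite because each ball carries mass at least $m/2$.

Every peak lies in some ball $3B^i$, hence in $\frac12B^i$ by Lemma \ref{uniform}. So if $x\in D\cap B_{2\ell'}$ is outside all $B^i$, then $B_{r_0d(x)/4}(x)$ contains no peak. The Harnack inequality on this ball, the weak Harnack inequality and \eqref{tU} give
\begin{equation}\label{off}
z(x)\leq Ct(x)<C_0U(x)\quad\text{for }x\in(D\cap B_{2\ell'})\setminus\bigcup_iB^i .
\end{equation}
Let $\Sigma=\sum_i\tau(x_i)$. From Lemma \ref{uniform}, \eqref{off} and \eqref{dipu} we obtain
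\begin{equation}\label{sum}
-o(1)\Sigma\leq\int_{D\cap B_{\ell'}}z^{p^*}-jm\leq C\Sigma+C\eta .
\end{equation}

\emph{Step 5: $\Sigma\leq C\eta$.} Consider the finite quantities
\[
I_1=\int_D\chi^pUz^{p^*-1},\qquad I_2=\int_{\{0<z<C_0U\}}\chi^p|\nabla z|^p,\qquad I_3=\int_D\chi^{p-1}|\nabla z|^{p-1}\Lambda^{1/p}.
\]
Lemma \ref{uniform} and \eqref{tU} give $\Sigma\leq CI_1$. The same lemma gives
\[
\int_{B^i}|\nabla z|^{p-1}\Lambda^{1/p}\leq C\tau(x_i)^{1/p'}\Big(\int_{B^i}\Lambda\Big)^{1/p}.
\]
By \eqref{off}, \eqref{dipu} and H\"older's inequality, $I_3\leq C(\Sigma+I_2)^{1/p'}\eta^{1/p}$. Testing \eqref{Pa} with $\chi^p\min\{u_-,C_0U\}$ gives $I_2\leq C(I_1+I_3)$. Testing it with $\chi^p(U/4-u_+)_+$ and using \eqref{dipu} gives $I_1\leq C(\eta+I_3)$. Altogether,
\[
\Sigma+I_2\leq C\eta+C(\Sigma+I_2)^{1/p'}\eta^{1/p},
\]
so $\Sigma\leq C\eta$. Now \eqref{ext} and \eqref{sum} show that the conclusion holds along our sequence, a contradiction.
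\end{proof}

The following lemma will force the energies to diverge.

\begin{lemma}\label{unbounded}
Let $u_n$ be a bounded sequence in $X$ of solutions of \eqref{problem} with $(u_n)_+\to U$ in $X$. Then $u_n>0$ for large $n$.
\end{lemma}

\begin{proof}
We first record a compactness property. Let $v_n$ be rescalings of $u_n$ and let $\lambda_n>0$ be bounded. Suppose that $v_n/\lambda_n$ is locally bounded from above in a domain $O$, and is nonnegative somewhere in a fixed compact subset. The weak Harnack inequality bounds $C-v_n/\lambda_n$ locally in some $L^\gamma$. The total mass is bounded, so by \eqref{epsreg} $|v_n|$ is locally bounded outside a finite set $Y$, and there the Harnack inequality applies. Hence $v_n/\lambda_n\to G$ in $C^1_{\rm loc}(O\setminus Y)$. By the maximum principle, suprema over balls converge as well. If $\lambda_n\to0$, then $G$ is harmonic outside $Y$, and at each nonremovable point of $Y$ it tends to $-\infty$ and has positive flux.

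\emph{Claim: if $G$ has a positive limit at $y\in O$, the convergence is uniform near $y$.} It is enough to show that $v_n>0$ near $y$. Suppose that $v_n(x_n)\leq0$ with $x_n\to y$, and let $M_n(r)=\sup_{B_r(x_n)}v_n$. Fix a small $\kappa>0$. There is $r_1>0$ such that $M_n(2r)<(1+\kappa)M_n(r)$ on each compact subset of $(0,r_1]$ for large $n$. This cannot hold for all $r\leq r_1$, because $M_n(r)\leq C_nr$. So there is a largest $r_n\leq r_1$ with equality, and $r_n\to0$, $M_n(r_n)>0$.

By the compactness property, $v_n(x_n+r_n\cdot)/M_n(r_n)$ converges to a subharmonic function $\tilde G$ on $\R^N$ which is harmonic outside a finite set. Its suprema $M(R)$ over $B_R$ satisfy
\[
M(1)=1,\qquad M(2)=1+\kappa,\qquad M(2R)\leq(1+\kappa)M(R)\quad\text{for }R\geq1 .
\]
For large $R$ the Harnack inequality gives $M(2R)-\tilde G\leq C\kappa M(R)$ on $\partial B_R$. So $\tilde G>0$ near infinity if $\kappa$ was chosen small. By Lemma \ref{rigid}(ii), $\tilde G$ tends to $h=\sup\tilde G>0$, and by \eqref{poh} its total flux is zero. Thus $\tilde G$ has no singularities and is constant, although $M(2)>M(1)$. This proves the claim.

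As in Step 1 above, $u_n\leq CU$. The claim with $\lambda_n=1$ gives $u_n\to U$ locally uniformly. If the $u_n$ are not positive, there is a first radius $R_n\to\infty$ with $\max_{\partial B_{R_n}}|u_n/U-1|=1/2$. Then $R_n^\alpha u_n(R_n\cdot)$ converges to a function $G\leq C\Gamma$ which is subharmonic in $\R^N\setminus\{0\}$ and has a balanced pole at $0$. By dominated convergence its flux there is $-\int U^{p^*-1}$. So its principal part is $c\,\Gamma=\lim R_n^\alpha U(R_n\cdot)$. Comparison gives $G\leq c\,\Gamma$, and Lemma \ref{rigid}(i) gives equality. By the claim, $u_n/U\to1$ uniformly on $\partial B_{R_n}$, a contradiction.
\end{proof}

\subsection*{Linking}
For $0<\eta<m$ define $\Psi_\eta\in C^1([0,\infty))$ by $\Psi_\eta(M)=M/p^*$ for $M\leq m+\eta$ and
\[
\Psi_\eta(M)=\frac1p(m+\eta)^{p/N}M^{p/p^*}-\frac{m+\eta}N\quad\text{for }M\geq m+\eta .
\]
The penalized functional is
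\[
J_\eta(u)=\int H(\nabla u)-\Psi_\eta\Big(\int u_+^{p^*}\Big)-\frac1{p^*}\int u_-^{p^*}.
\]
It is of class $C^1$, it is nonincreasing in $\eta$, and $J_\eta\geq J$. If $w\geq0$ is close enough to $U$, depending on $\eta$, then $\max_{s\geq0}J_\eta(sw)=\max_{s\geq0}J(sw)$ and $J_\eta(sw)\to-\infty$ as $s\to\infty$. We put $c_k=(k+1)m/N$.

Fix $\bar s>1$ with $J(\bar sU)<0$, and let $\bar s_0>1$. Let $\mathcal C$ be the quotient of
\[
\{(\vartheta,s)\in\R^k\times[0,\bar s]^k:\vartheta_1\leq\dots\leq\vartheta_k\leq\vartheta_1+1\}
\]
by the shift $(\vartheta,s)\mapsto(\vartheta_2,\dots,\vartheta_k,\vartheta_1+1,s_2,\dots,s_k,s_1)$. The shift increases $\sum\vartheta_i$ by one, so it acts freely and properly. Our parameter space is
\[
\cK=(\R^{N-1}\cup\{\infty\})\times[0,\bar s_0]\times\mathcal C,
\]
a compact manifold with boundary of dimension $N+2k$. An element $(y,s_0,\vartheta,s)$ determines an unordered family of points $x_i=(y,\tan\pi\vartheta_i)\in\R^N\cup\{\infty\}$ with weights $s_i$. Here $x_i=\infty$ if either entry is infinite. On $\partial\cK$, two points coincide or one of $s_0,\dots,s_k$ is an endpoint of its interval.

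\begin{proposition}\label{family}
Let $0<\eta_1<m$ and let $\delta>0$ be small. For $\bar s_0$ and $k$ large there are continuous maps $h_\rho\colon\cK\times[0,1]\to X$, defined for small $\rho>0$, such that for all $\eta\in[\eta_1,m)$:
\begin{enumerate}
\item[\textnormal{(i)}] $J_\eta\circ h_\rho\leq c_k+\delta$;
\item[\textnormal{(ii)}] $J_\eta\circ h_\rho<c_k$ on $(\partial\cK\times[0,1])\cup(\cK\times\{1\})$;
\item[\textnormal{(iii)}] $J_\eta\circ h_\rho\leq c_k+o(1)$ on $\cK\times\{0\}$ as $\rho\to0$;
\item[\textnormal{(iv)}] if $\rho\to0$ and the parameters converge in $\cK\times\{0\}$, then $(h_\rho)_+\to s_0U$ in $L^{p^*}$, and the mass of $(h_\rho)_-$ concentrates in $\R^N\cup\{\infty\}$ at the points $x_i$. A point $x_i$ which differs from all others receives mass $ms_i^{p^*}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: cutting $U$ along a line.} Write $x=(x',x_N)$. Let $\varphi$ be a smooth cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $p\leq N-1$, there are smooth $\psi_r\colon\R^{N-1}\to[0,1]$, equal to $0$ for $|x'|\leq2r$ and to $1$ for $|x'|\geq\sqrt r$, with $\|\nabla\psi_r\|_p\to0$ as $r\to0$. Put
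\[
w_y=U\,\varphi(2r|x|)\,\psi_r(x'-y),\qquad\chi_y=1-\varphi(r|x|)\big(1-\varphi(|x'-y|/r)\big).
\]
These functions do not depend on $y$ for large $|y|$, and $\chi_yw_y=0$. As $p\alpha>1$, we have $w_y\to U$ in $X$ as $r\to0$, uniformly in $y$. We fix $r$ and $\bar s_0$ such that all convex combinations $w$ of $U$ and $w_y$ satisfy
\begin{equation}\label{pos}
\max_{s\geq0}J_{\eta_1}(sw)\leq m/N+\delta/3,\qquad J_{\eta_1}(\bar s_0w)\leq0 .
\end{equation}

\emph{Step 2: the negative bubbles.} Let $L=e^{\sqrt k}/\rho$. To $x\in\R^N\cup\{\infty\}$ we assign continuously a rescaling $U_x$ of $\check U$, as follows.
\begin{itemize}
\item For $|x|\leq L$, the center is $x$ and the scale is $\rho\br x$.
\item For $L\leq|x|\leq2L$, the center is $Lx/|x|$ and the scale grows linearly to $L$.
\item For $2L\leq|x|\leq3L$, the scale is $L$ and the center moves linearly to $0$.
\item For $|x|\geq3L$, the center is $0$ and the scale is $L$.
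\end{itemize}
Let $V_i=s_i\chi_yU_{x_i}$. The set $\{\chi_y\neq1\}$ lies in $B_{2/r}$, at distance at least $c_r\br{x_i}$ from $x_i$. Estimating $U_{x_i}$ and its gradient on this set, we find
\begin{equation}\label{cost}
J(-V_i)\leq\frac mN+
\begin{cases}C_r\rho^\alpha\br{x_i}^{p-N}&\text{if }|x_i|\leq L,\\ C_rL^{p-N}&\text{otherwise.}\end{cases}
\end{equation}
For a set $S$ of indices let $z_S=(\sum_{i\in S}V_i^p)^{1/p}$, and let $z_\rho=z_{\{1,\dots,k\}}$. By the triangle inequality and H\"older's inequality,
\begin{equation}\label{hidden}
F(-\nabla z_S)\leq\sum_{i\in S}(V_i/z_S)^{p-1}F(-\nabla V_i)\leq\Big(\sum_{i\in S}F^p(-\nabla V_i)\Big)^{1/p}.
\end{equation}
Also $z_S^{p^*}\geq\sum_{i\in S}V_i^{p^*}$. The same argument shows that $J(-z_\rho)\leq\sum_SJ(-z_S)$ for every partition of the indices.

\emph{Step 3: the gains.} There is $\gamma=\gamma(N,p,F)>0$ such that the following hold when $\rho$ and $\kappa$ are small in terms of $r$.
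\begin{enumerate}
\item[(a)] If $s_i\leq1/2$ or $s_i=\bar s$, then $J(-V_i)\leq m/N-\gamma$.
\item[(b)] Let $s_i,s_j\geq1/2$. If the two scales differ at most by a factor $2$, and the distance of the centers is at most the larger scale, then $J(-z_{\{i,j\}})\leq2m/N-\gamma$.
\item[(c)] Let $s_i,s_j\geq1/2$ and $|x_i|,|x_j|\leq L$. If $\rho\br{x_i}\leq|x_i-x_j|\leq\kappa\br{x_i}$, then
\[
J(-z_{\{i,j\}})\leq2m/N+2C_r\rho^\alpha-\gamma(\rho/\kappa)^\alpha .
\]
\end{enumerate}
Assertion (a) is clear, and (b) follows from $z_{\{i,j\}}^{p^*}\geq V_i^{p^*}+V_j^{p^*}+c\min\{V_i,V_j\}^{p^*}$. For (c), put $d=|x_i-x_j|$ and $\eps=\rho\br{x_i}$, and consider a ball of radius $cd$ around the midpoint. There $\chi_y=1$, the functions $V_i$ and $V_j$ are comparable, and their gradients have length comparable to $\eps^{\alpha/p}d^{-\alpha-1}$. The last components of the gradients have this size too, and opposite signs. By the strict convexity of $\{F\leq1\}$, the first inequality in \eqref{hidden} holds on this ball with a factor $1-c$. We gain $c(\eps/d)^\alpha\geq c(\rho/\kappa)^\alpha$, which proves (c). We fix $\kappa$ such that $\gamma\kappa^{-\alpha}\geq2C_r$.

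Among the indices with $s_i>1/2$ and $|x_i|\leq L$, form disjoint pairs with $|x_i-x_j|\leq\kappa\br{x_i}$ as long as possible. By (b) and (c), each pair has energy at most $2m/N$. The points lie on a line, so at most $C/\kappa$ of them remain in each dyadic shell $\{2^n\leq\br x<2^{n+1}\}$. Summing \eqref{cost} and using (a), we get
\begin{equation}\label{neg}
J(-z_\rho)\leq\frac{km}N+C_r\frac{\rho^\alpha}\kappa+C_rkL^{p-N}\leq\frac{km}N+\frac\delta3\quad\text{for }\rho\leq\rho_0,
\end{equation}
where $\rho_0$ does not depend on $k$. If some index satisfies (a) or some pair satisfies (b), we set it aside first, and the bound improves by $\gamma$.

For $\rho=\rho_0$ and $k$ large this always happens. Indeed, the bubbles $U_x$, with $x$ on the line or at infinity, fall into at most $C(\rho_0)\log L=O(\sqrt k)$ classes within which centers and scales are related as in (b). So two of the $k$ bubbles belong to the same class.

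\emph{Step 4: the maps.} For $0\leq t\leq1/2$ let $h_\rho(\cdot,t)=s_0\big((1-2t)U+2tw_y\big)-z_\rho$. For $1/2\leq t\leq1$ let $h_\rho(\cdot,t)=s_0w_y-z_{\rho'}$, where $\rho'$ runs linearly from $\rho$ to $\rho_0$. In the second range the two terms have disjoint supports, so their energies add. In the first range, $z_\rho$ and $\nabla z_\rho$ tend to zero locally in measure as $\rho\to0$, uniformly in the parameters, while the first term stays in a compact subset of $X$. By the Brezis-Lieb lemma the energies add up to $o(1)$. Also, the two terms agree with $(h_\rho)_+$ and $(h_\rho)_-$ up to $o(1)$ in $L^{p^*}$. This gives (iv).

Assertions (i) and (ii) follow from \eqref{pos}, \eqref{neg} and its improvement, provided that $\delta<\min\{\gamma,m/N\}$. Assertion (iii) follows from \eqref{cost}.
\end{proof}

Now let $k=2^l$. We index the leaves of a binary tree by words $i=(i_1,\dots,i_l)\in\{\pm1\}^l$, and its $k-1$ inner vertices by shorter words $b$. For $e=(e_b)\in Z:=(S^{N-1})^{k-1}$ put
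\[
\zeta_i=\sum_{j=1}^l4^{-j}\,i_j\,e_{(i_1,\dots,i_{j-1})}.
\]
There is $r_k>0$ such that the $k$ balls $B_{4r_k}(\zeta_i)$ are disjoint and contained in $B_1$ for all $e$. The automorphism group $\mathcal W$ of the tree has order $2^{k-1}$. It acts on $Z$: the generator at $b$ replaces $e_b$ by $-e_b$ and exchanges the two subtrees below $b$. This action permutes the points $\zeta_i$, and it is free.

Let
\[
\phi(x)=\min\big\{1,\big(r_k^{-1}\dist(x,\{\zeta_i\}_i)-2\big)_+\big\}^{2N/p},\qquad\chi_i=(1-\phi^p)1_{B_{3r_k}(\zeta_i)}.
\]
For $u\in X$ with $u_+\neq0$ and $e\in Z$, define $\cT=(\cT_0,(\cT_i)_i)\in\R\times(\R^{N+1})^k$ and $\cS$ by
\begin{gather*}
\cT_0=\int u_+^{p^*}-m,\qquad\cT_i=\Big(\int(\chi_i\hat u_-)^{p^*}-m,\ \int(x-\zeta_i)(\chi_i\hat u_-)^{p^*}\Big),\\
\cS=\|\hat u_+-U\|_{p^*}+\|\hat u_-\|_{L^{p^*}(\R^N\setminus\bigcup_iB_{r_k}(\zeta_i))}.
\end{gather*}
We put $\cS=\infty$ if $u_+=0$. The function $\cS$ is $\mathcal W$-invariant and $\cT$ is $\mathcal W$-equivariant.

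\begin{lemma}\label{dual}
There are $\sigma,\eps_k>0$, depending on $k$, such that $\cT=0$ and $\cS\leq\sigma$ imply $J(u)\geq c_k$, while $\cT=0$ and $\cS=\sigma$ imply $J(u)\geq c_k+\eps_k$.
\end{lemma}

\begin{proof}
Let $u=\hat u$, $z=u_-$ and $V=|\{z>0\}\cap B_1|$. Then $V\leq C\sigma^{p^*}$, and $V\leq C\cD(u_+)$ by Lemma \ref{dip}. By convexity,
\[
F^p\big(-\nabla((1-\phi^p)z)\big)\leq(1-\phi^p)F^p(-\nabla z)+Cz^p|\nabla\phi|^p,\qquad1-(1-\phi^p)^{p^*}\leq p^*\phi^p .
\]
Together with the Sobolev inequality for $\phi z$, this gives
\[
J(-z)-\sum_iJ(-\chi_iz)\geq(c-\sigma^{p^*-p})\|\phi z\|_{p^*}^p-C\int z^p|\nabla\phi|^p .
\]
Put $\kappa=p/(2N)$, so that $|\nabla\phi|\leq C\phi^{1-\kappa}$. By the inequalities of H\"older and Young,
\[
C\int z^p|\nabla\phi|^p\leq C\|\phi z\|_{p^*}^{p(1-\kappa)}V^{p/N}\leq\frac c2\|\phi z\|_{p^*}^p+CV^2 .
\]
Since $\cT=0$, we have $J(u_+)=m/N+\cD(u_+)/p$ and $J(-\chi_iz)\geq m/N$. For small $\sigma$ the term $CV^2$ is absorbed by $\cD(u_+)$, and we obtain
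\[
J(u)-c_k\geq c\,\cD(u_+)+c\|\phi z\|_{p^*}^p+\sum_i\big(J(-\chi_iz)-m/N\big)\geq0 .
\]
Suppose that $J(u)\to c_k$ along a sequence. Then $u_+\to U$ by \eqref{cc}, and $\phi z\to0$ in $L^{p^*}$. Each $\chi_iz$ is an optimizing sequence for the Sobolev inequality with support in $B_1$, so it concentrates at one point. By $\cT_i=0$ this point is the limit of $\zeta_i$. Hence $\cS\to0$, which proves the second assertion.
\end{proof}

\begin{proposition}\label{link}
Let $k=2^l$ be large and let $\rho$ be small. Every continuous map $h\colon\cK\times[0,1]\to X$ which equals $h_\rho$ on the boundary of $\cK\times[0,1]$ satisfies $\max J\circ h\geq c_k+\eps_k$.
\end{proposition}

\begin{proof}
Suppose that $\max J\circ h<c_k+\eps_k$. The manifold $\mathcal M=\cK\times Z/\mathcal W$ has dimension
\[
N+2k+(N-1)(k-1)=k(N+1)+1 .
\]
By equivariance, $\cT(h,e)$ is a section of a vector bundle of the same rank over the open subset $\{\cS(h,e)<\sigma\}$ of $\mathcal M\times[0,1]$. By Lemma \ref{dual} its zero set is compact. By the same lemma and Proposition \ref{family}(ii), this set meets neither $\partial\mathcal M\times[0,1]$ nor $\mathcal M\times\{1\}$. So the number of zeros over $t=0$, counted by the degree modulo $2$, is zero.

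We now compute this number using Proposition \ref{family}(iv). Consider zeros over $t=0$ as $\rho\to0$, and pass to the limit. Then $s_0=1$, and the rescaling which defines $\hat h_\rho$ tends to the identity. Each of the $k$ balls $\overline B_{3r_k}(\zeta_i)$ contains one of the $k$ points, hence exactly one, which we label $x_i$. The condition $\cT_i=0$ gives $x_i=\zeta_i$ and $s_i=1$. So all $\zeta_i$ lie on the vertical line through $y$.

The mean of all $\zeta_i$ is $0$, and the means over the two subtrees below $b$ differ by a fixed nonzero multiple of $e_b$. Hence $y=0$ and every $e_b$ is vertical. These $2^{k-1}$ elements of $Z$ form one $\mathcal W$-orbit. Thus all zeros converge to a single interior point of $\mathcal M$.

On a small neighborhood of this point we have $\cS<\sigma$ for small $\rho$, and $\cT$ converges uniformly to the map with components
\[
m(s_0^{p^*}-1),\qquad m(s_i^{p^*}-1),\qquad ms_i^{p^*}(x_i-\zeta_i).
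\]
Its zero is nondegenerate. Indeed, by taking means as above, the horizontal parts of the vectors $x_i-\zeta_i$ determine $y$ and the horizontal parts of the $e_b$ linearly. The vertical parts then determine the $\vartheta_i$. So the number of zeros is one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M_0=2m(3N+1)^{p^*/p}$, $a_0=(m/(M_0+1))^{p/N}$ and $\theta=\min\{1,m\}/2$. Let $\eta_0<m/2$ be as in Proposition \ref{quant}, and as small as we like. Let $\eta_1=\eta_0/2$ and let $0<\delta<\eta_1/(4N)$ be small. Choose $k=2^l$ and then $\rho$ such that Propositions \ref{family} and \ref{link} apply, and such that $J_{\eta_1}\circ h_\rho\leq c_k+\eps_k/2$ on the boundary of $\cK\times[0,1]$. For $\eta\in[\eta_1,\eta_0]$ let
\[
c(\eta)=\inf_h\max J_\eta\circ h,
\]
where $h$ runs over the maps in Proposition \ref{link}. Then
\begin{equation}\label{level}
c_k+\eps_k\leq c(\eta)\leq c_k+\delta .
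\end{equation}
The function $c$ is nonincreasing and $\delta<\eta_0-\eta_1$. So there is $\eta\in(\eta_1,\eta_0)$ at which $c$ is differentiable with $|c'(\eta)|<1$.

For small $d>0$ choose $h$ with $\max J_{\eta-d}\circ h\leq c(\eta)+2d$. Let $u$ be a value of $h$ with $J_\eta(u)\geq c(\eta)-d$, and let $M=\int u_+^{p^*}$. Then $\Psi_\eta(M)-\Psi_{\eta-d}(M)\leq3d$. Since
\[
\partial_\eta\Psi_\eta(M)=\frac1N\Big(\Big(\frac M{m+\eta}\Big)^{p/p^*}-1\Big)_+,
\]
this gives $M\leq M_0$. We apply the quantitative deformation lemma \cite[Lemma 2.3]{Wi} to the set $\{\int u_+^{p^*}\leq M_0\}$ and let $d\to0$. This yields a Palais-Smale sequence $v_n$ for $J_\eta$ at the level $c(\eta)$ with $\int(v_n)_+^{p^*}\to M\leq M_0+1$. It is bounded, because
\[
J_\eta(v_n)-\frac1{p^*}J_\eta'(v_n)v_n=\frac1N\int F^p(\nabla v_n)+O(1).
\]
Thus $v_n$ satisfies the assumptions of Lemma \ref{profiles} with $a=p^*\Psi_\eta'(M)\in[a_0,1]$. Note that $a^{N/p}M=\min\{M,m+\eta\}$. Testing with $(v_n)_\pm$, we find
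\[
Nc(\eta)=\min\{M,m+\eta\}+\lim_{n\to\infty}\int(v_n)_-^{p^*}.
\]

A profile with $u^i_+\neq0$ satisfies $a^{N/p}\int(u^i_+)^{p^*}\geq m$ by the Sobolev inequality. As $m+\eta<2m$, there is at most one such profile. All other profiles are negative bubbles, of mass $m$. By \eqref{level}, $Nc(\eta)\notin m\Z$, so there is exactly one profile $u$ with $u_+\neq0$. It satisfies $\int u_+^{p^*}=M$ and
\begin{equation}\label{final}
\min\{M,m+\eta\}+\int u_-^{p^*}\in m\Z+(0,N\delta].
\end{equation}
Suppose that $M\geq m+\eta$. Then $a^{N/p}\int u_+^{p^*}=m+\eta$, and \eqref{final} gives $\int u_-^{p^*}\in m\Z+(-\eta,-3\eta/4)$. But Proposition \ref{quant} places this number in $m\Z+[-\eta/2,m/2]$, and the two sets are disjoint.

Hence $M<m+\eta$ and $a=1$. So $u$ solves \eqref{problem}, and
\[
\int u_+^{p^*}<m+\eta_0,\qquad J(u)\in\frac mN\N+(0,\delta].
\]
In particular $u$ is not a bubble, so it changes sign. Letting $\eta_0\to0$ and replacing $u$ by $\hat u$, we obtain a sequence of sign-changing solutions which satisfies (iii). Assertion (ii) follows from \eqref{cc}, and (i) from Lemma \ref{unbounded}.
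\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $c>0$ be a finite sum of energies of solutions of \eqref{problem}. Approximate these solutions in $X$ by test functions, translate them so that their supports are disjoint, and add them. This gives $v_n\in C_c^\infty(\R^N)$, bounded in $X$, with $J(v_n)\to c$ and $J'(v_n)\to0$.

Rescale $v_n$ with center at a zero of $\mu$ in $\Omega$ and with scale $\lambda$. The second phase then has energy $O(\lambda^{1+N-Nq/p})$, which tends to zero with $\lambda$. By H\"older's inequality, so does its derivative. If $\lambda=\lambda_n\to0$ fast enough, we obtain a Palais-Smale sequence for $I$ at the level $c$ which tends weakly to zero. It has no convergent subsequence.

Finally, choose $n$ in Theorem \ref{main} with $\delta_n<\eps$. The numbers $iJ(u_n)+jm/N$, with integers $0\leq i\leq m/(N\delta_n)$ and $j\geq1$, meet every interval of length $\eps$ which lies far enough to the right.
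\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi, N.~Fusco, {\it Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. {\bf 86} (1984), 125--145.

\bibitem{ACF} C.A.~Antonini, G.~Ciraolo, A.~Farina, {\it Interior regularity results for inhomogeneous anisotropic quasilinear equations}, Math. Ann. {\bf 387} (2023), 1745--1776.

\bibitem{ACG} C.A.~Antonini, G.~Ciraolo, M.~Gatti, {\it On the anisotropic critical $p$-Laplace equation: classification, decomposition, and stability results}, arXiv:2604.13758.

\bibitem{BC} A.~Bahri, J.-M.~Coron, {\it On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. {\bf 41} (1988), 253--294.

\bibitem{BZ} P.V.M.~Blagojevi\'c, G.M.~Ziegler, {\it Convex equipartitions via equivariant obstruction theory}, Israel J. Math. {\bf 200} (2014), 49--77.

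\bibitem{BM} L.~Boccardo, F.~Murat, {\it Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. {\bf 19} (1992), 581--597.

\bibitem{CPS} G.~Cerami, D.~Passaseo, S.~Solimini, {\it Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. {\bf 66} (2013), 372--413.

\bibitem{CFR} G.~Ciraolo, A.~Figalli, A.~Roncoroni, {\it Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones}, Geom. Funct. Anal. {\bf 30} (2020), 770--803.

\bibitem{CL} M.~Clapp, L.~Lopez Rios, {\it Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian}, J. Differential Equations {\bf 265} (2018), 891--905.

\bibitem{CV} M.~Clapp, V.A.~Vicente-Ben\'{\i}tez, {\it Entire solutions to a quasilinear purely critical competitive system}, arXiv:2502.17765.

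\bibitem{CNV} D.~Cordero-Erausquin, B.~Nazaret, C.~Villani, {\it A mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg inequalities}, Adv. Math. {\bf 182} (2004), 307--332.

\bibitem{DMS} M.~Degiovanni, A.~Musesti, M.~Squassina, {\it On the regularity of solutions in the Pucci-Serrin identity}, Calc. Var. Partial Differential Equations {\bf 18} (2003), 317--334.

\bibitem{DMPP} M.~del Pino, M.~Musso, F.~Pacard, A.~Pistoia, {\it Large energy entire solutions for the Yamabe equation}, J. Differential Equations {\bf 251} (2011), 2568--2597.

\bibitem{Di} W.~Ding, {\it On a conformally invariant elliptic equation on $\R^n$}, Comm. Math. Phys. {\bf 107} (1986), 331--335.

\bibitem{FW} C.~Farkas, P.~Winkert, {\it An existence result for singular Finsler double phase problems}, J. Differential Equations {\bf 286} (2021), 455--473.

\bibitem{Fu} D.B.~Fuks, {\it Cohomology of the braid group mod $2$}, Funct. Anal. Appl. {\bf 4} (1970), 143--151.

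\bibitem{Gr} M.~Gromov, {\it Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. {\bf 13} (2003), 178--215.

\bibitem{GM} U.~Guarnotta, S.~Mosconi, {\it A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form}, Anal. PDE {\bf 16} (2023), 1955--1988.

\bibitem{Le} P.~Le, {\it Critical anisotropic $p$-Laplace equations without finite energy: classification and a Schoen-type Harnack inequality}, arXiv:2610.00337.

\bibitem{Li} Y.Y.~Li, {\it Prescribing scalar curvature on $S^n$ and related problems, Part I}, J. Differential Equations {\bf 120} (1995), 319--410.

\bibitem{Lio} P.-L.~Lions, {\it The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana {\bf 1} (1985), 145--201.

\bibitem{Se} J.~Serrin, {\it Local behavior of solutions of quasi-linear equations}, Acta Math. {\bf 111} (1964), 247--302.

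\bibitem{Se2} J.~Serrin, {\it Isolated singularities of solutions of quasi-linear equations}, Acta Math. {\bf 113} (1965), 219--240.

\bibitem{SZ} J.~Serrin, H.~Zou, {\it Cauchy-Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. {\bf 189} (2002), 79--142.

\bibitem{So} S.~Solimini, {\it A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 12} (1995), 319--337.

\bibitem{St} M.~Struwe, {\it The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. {\bf 160} (1988), 19--64.

\bibitem{To} P.~Tolksdorf, {\it Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations {\bf 51} (1984), 126--150.

\bibitem{Tr} N.S.~Trudinger, {\it On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. {\bf 20} (1967), 721--747.

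\bibitem{Wi} M.~Willem, ``Minimax Theorems'', Birkh\"auser, Boston, 1996.

\bibitem{Zh} Y.R.-Y.~Zhang, {\it Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality}, arXiv:2608.09113.

\end{thebibliography}
\end{document}
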